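\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}
\def\db{\bar\partial}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\ga{\gamma}
\def\de{\delta}
\def\ze{\zeta}
\let\on=\operatorname

\title{Smooth lifts of curves over invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perturbation theory, lifting over invariants, hyperbolic polynomials, normal matrices, coregular representations}
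\subjclass[2020]{57S15, 14L24, 26C10, 47A55}

\begin{document}

\begin{abstract}
Let a compact Lie group act orthogonally on $V$, and suppose that its invariants form a polynomial algebra. We show that all $C^\infty$-curves in the orbit space lift to $C^\infty$-curves in $V$ if and only if the orbits are connected. No nonflatness condition is imposed, and in finite differentiability we find the exact loss of derivatives. In particular, every $C^\infty$-curve of hyperbolic polynomials is the characteristic polynomial of a $C^\infty$-curve of real symmetric matrices. The proof rests on a necessary and sufficient condition for a given curve to lift, which also characterizes the spectra of smooth curves of normal matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our main result solves the smooth lifting problem for representations whose invariants are algebraically independent.

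\begin{theorem}\label{main}
Let a compact Lie group $G$ act orthogonally on a Euclidean space $V\ne0$. Suppose that $\R[V]^G$ is generated by algebraically independent homogeneous polynomials $\si_1,\dots,\si_m$. Let $d$ be their largest degree and $\si=(\si_1,\dots,\si_m)$. If the orbits are connected, in particular if $G$ is connected, then:
\begin{enumerate}
\item[(A)] Every $C^\infty$-curve in $\si(V)\subseteq\R^m$ has a $C^\infty$-lift to $V$.
\item[(B)] If $s>1$ is not an integer, every $C^{ds}$-curve in $\si(V)$ has a $C^s$-lift.
\item[(C)] Every polynomial curve $\R\to\si(V)$ has a polynomial lift.
\end{enumerate}
If some orbit is disconnected, then \textup{(A)} and \textup{(C)} are both false. The order $ds$ in \textup{(B)} cannot be lowered.
\end{theorem}

We deduce it from a criterion that needs no assumption on the algebra of invariants. Conditions (S) and (P$_s$) are defined in \ref{defs}.

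\begin{theorem}\label{crit}
Let a compact Lie group $G$ act orthogonally on $V$ and satisfy \textup{(S)}. Let $c$ be a continuous curve in $V/G$ and let $s>1$, $s\notin\N$. Then $c$ has a $C^s$-lift if and only if it satisfies \textup{(P$_s$)}. It has a $C^\infty$-lift if and only if it satisfies \textup{(P$_s$)} for all $s$. In particular, a curve with a $C^k$-lift for each $k$ has a $C^\infty$-lift.
\end{theorem}

For matrices these theorems read as follows.

\begin{corollary}\label{matrices}
\begin{enumerate}
\item Every $C^\infty$-curve of monic hyperbolic polynomials of degree $n$ equals $\det(z-A(t))$ for a $C^\infty$-curve $A$ of real symmetric $n\times n$ matrices.
\item Every $C^\infty$-curve of positive semidefinite Hermitian $n\times n$ matrices equals $M^*M$ for a $C^\infty$-curve $M$ of complex $n\times n$ matrices. A real such curve equals $M^TM$ with $M$ smooth, real, and of size $(n+1)\times n$.
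\item A continuous curve $\lambda$ of unordered $n$-tuples of complex numbers is the spectrum of a $C^\infty$-curve of normal matrices if and only if the curve of unitary orbits of $\on{diag}\lambda(t)$ satisfies \textup{(P$_s$)} for all $s$.
\end{enumerate}
\end{corollary}

\subsection{Definitions and remarks}\label{defs}
Curves are defined on open intervals. For $s=k+\alpha$ with $k\in\N$ and $0<\alpha\le1$, we write $C^s$ for the local H\"older class $C^{k,\alpha}$ whenever $s$ denotes a real exponent. A monic polynomial is \emph{hyperbolic} if all its roots are real.

The orbit space $V/G$ carries the metric
\[
\rho(x,y)=\min_{g\in G}|gx-y|,
\]
where we do not distinguish between a vector and its orbit. The map $\si$ is proper and induces a homeomorphism $V/G\to\si(V)$. A curve in $\si(V)$ is of a given class if it is so as a curve in $\R^m$. A \emph{lift} of $c$ is a curve $v$ in $V$ with $v(t)$ in the orbit $c(t)$ for all $t$.

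A representation as in Theorem \ref{main} is called \emph{coregular}. Examples with $G$ connected are all polar representations \cite{DK}, among them the adjoint representations and the isotropy representations of symmetric spaces.

The \emph{slice representation} at $x\in V$ is the action of the isotropy group $G_x$ on $N_x=(\fg x)^\perp$. The condition on the representation is:
\begin{enumerate}
\item[(S)] For every $x\in V$, the orbits of $G_x$ in $N_x$ are connected.
\end{enumerate}
It holds if all isotropy groups are connected. By Lemma \ref{sliceconn}, it also holds for coregular representations of connected groups.

The condition on the curve is of Campanato type:
\begin{enumerate}
\item[(P$_s$)] For each compact interval $K$ in the domain of $c$ there are $C$ and $D$ such that, for every interval $U\subseteq K$, some polynomial curve $p$ in $V$ of degree at most $D$ satisfies
\[
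\int_U\rho(p(t),c(t))\,dt\le C|U|^{1+s}.
\]
\end{enumerate}
No relation is required between the polynomials for different intervals.

\subsection{Background and method}
Rainer \cite[Theorem 1.1(A)]{Rainer} showed that a smooth curve of normal operators, with common domain and compact resolvent, has smooth eigenvalues and eigenvectors if unequal eigenvalues have finite order of contact. The same condition gives smooth roots for hyperbolic polynomials \cite{AKLM98}. Without it the eigenvalues need not be $C^{1,\alpha}$ for any $\alpha>0$. It is also observed in \cite{Rainer} that the characteristic polynomials of normal families form a restricted class. Corollary \ref{matrices} determines which smooth curves occur in the symmetric and in the normal case.

The lifting problem for a general compact group was posed by Alekseevsky, Kriegl, Losik and Michor \cite{AKLM00}, who found smooth lifts under a nonflatness condition. Differentiable lifts without that condition were studied in \cite{KLMR}. Parusi\'nski and Rainer \cite{PR16} proved that $C^{d-1,1}$-curves have locally Lipschitz lifts and $C^d$-curves have $C^1$-lifts, extending Bronshtein's theorem \cite{Bronshtein}; see the survey \cite{PR23}. In that generality one cannot reach $C^{1,\alpha}$, because of the action of $\{\pm1\}$ on $\R$ \cite{BBCP}. Theorem \ref{main} shows that, for coregular representations, disconnected orbits are the only obstruction to smooth lifting.

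The closest earlier result of higher order is Bony's theorem \cite{Bony} that a nonnegative $C^{2k}$-function of one variable is a sum of two squares of $C^k$-functions. It concerns $\on{SO}(2)$ acting on $\R^2$. Unpublished examples attributed to Cohen and Epstein are sometimes quoted against the $C^\infty$-analogue. Counterexamples do exist in several variables \cite{BBCP}, but (A) excludes them on the line.

Special cases of (C) are known. For symmetric matrices it is Hanselka's form \cite{Hanselka} of the Helton--Vinnikov theorem \cite{HV}. For Gram matrices it is the matrix Fej\'er--Riesz theorem and its real version \cite{HS}.

The difficulty in Theorem \ref{crit} is that polynomial curves with almost the same orbits need not differ by a $G$-valued function with controlled derivatives. An example is the pair $t+i\ep$, $t-i\ep$ in $\C$ under $\on{U}(1)$. We therefore pass through the scales twice. Going from small scales to large ones, we replace each approximating polynomial by one that is compatible with all those below it. This is done by solving a $\db$-equation in the complexified group. Going back from large scales to small ones, we assemble the lift.

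Several ingredients come from elsewhere. Solvability of the $\db$-equation uses a vanishing argument familiar from inverse scattering \cite{Zhou}, and the bound for its solution is a maximum principle as in \cite{Donaldson}. Spectral factorization was applied to determinantal representations in \cite{GKVW}. Induction over slice representations is the standard tool of \cite{AKLM00,KLMR,PR16}.

Section \ref{secalg} collects estimates for algebraic functions. Sections \ref{secmerge} and \ref{secglue} provide the two steps just described, and Section \ref{seccrit} proves Theorem \ref{crit}. Coregular representations are treated in Section \ref{seccoreg}. The negative assertions of Theorem \ref{main} are proved in Section \ref{secopt}.

\subsection*{Notation}
We identify $V$ with $\R^n$ and $G$ with its image in $\on{O}(n)$. This is a real algebraic group with Lie algebra $\fg$. Its complexification $G_\C\subseteq\on{O}(n,\C)$ consists of the matrices that fix all $G$-invariant real tensors in $V^{\otimes k}$, $k\ge1$. The real matrices in $G_\C$ form $G$, and the polar decomposition $G_\C=G\exp(i\fg)$ is a real analytic diffeomorphism. Matrices carry the operator norm.

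We put $f^\#(\ze)=\overline{f(\bar\ze)}$. The disc of radius $r$ about $a$ is $B(a,r)$. If $I$ is an interval, $\lambda I$ is the concentric interval of length $\lambda|I|$. We write $d_k=\deg\si_k$ and $\lambda\star y=(\lambda^{d_k}y_k)_k$, so that $\si(\lambda x)=\lambda\star\si(x)$. The zero polynomial has degree $0$.

\section{Estimates for algebraic functions}\label{secalg}

\subsection{Gevrey bounds}
We control all derivatives at once. For a smooth function $f$ on an interval $U$ and $\ep\ge0$, we write $f\prec\ep$ if
\[
|f^{(l)}(t)|\le K^{l+1}\,l!^2\,\ep\qquad(t\in U,\ l\in\N),
\]
and call $K$ the \emph{constant} of this relation. A \emph{gauge} is a map $\ga:U\to G$ with $\ga\prec1$.

The following rules are standard. In each, the new constant depends only on the old constants and the fixed data.
\begin{itemize}
\item If $f\prec\ep$ and $g\prec\ep'$, then $f+g\prec\ep+\ep'$ and $fg\prec\ep\ep'$.
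\item If $f\prec1$ has values in a compact set near which $\varphi$ is real analytic, then $\varphi\circ f\prec1$.
\item If $f$ is holomorphic and bounded by $\ep$ on the $r$-neighborhood of $U$ in $\C$, then $f\prec\ep$.
\item On an interval of given length there is a function $\theta\prec1$, with values in $[0,1]$, that equals $0$ near the left end and $1$ near the right end.
\end{itemize}

An analytic germ $f$ is \emph{algebraic of degree at most $D$} if $F(\ze,f(\ze))=0$ for a nonzero polynomial $F$ of degree at most $D$. The next lemma is an elementary relative of the inequalities in \cite{RY}.

\begin{lemma}\label{harnack}
Let $f$ be algebraic of degree at most $D$. There is a set $Z\subseteq\C$ of at most $C(D)$ points such that $f$ continues analytically along all paths in $\C\setminus Z$. Along a path of length at most $\ell$ that keeps distance at least $r$ from $Z$, the modulus $|f|$ changes by a factor of at most $C(D,\ell/r)$.
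\end{lemma}

\begin{proof}
Assume $f\not\equiv0$ and take $F=\sum_ka_k(\ze)w^k$ irreducible, so that $a_0\not\equiv0$. Let $Z$ consist of the zeros of the discriminant and of the nonzero $a_k$. Off $Z$, the continuations of $f$ exist and do not vanish.

Let $\on{dist}(\ze_0,Z)\ge r$. On $B(\ze_0,r/2)$ each nonzero $|a_k|$ varies by a factor of at most $3^D$. The two largest terms of $F(\ze,f(\ze))=0$ have moduli within a factor $D$ of each other. Hence on this disc $\log|f|$ stays within a bounded distance of one of the finitely many numbers
\[
(l-k)^{-1}\log|a_k(\ze_0)/a_l(\ze_0)|,\qquad k\ne l,\quad a_k,a_l\not\equiv0.
\]
By continuity it has bounded oscillation there. Now cover the path by a chain of such discs.
\end{proof}

\begin{lemma}\label{select}
Let $S\subseteq\R^a\times\R\times\R^b$ be semialgebraic, with fibers $S_{\lambda,t}\subseteq\R^b$. There is $C=C(S)$ with the following property. Suppose that, for some $\lambda$, the set of $t$ in a bounded interval $U$ with $S_{\lambda,t}\ne\emptyset$ has measure at least $\mu>0$. Then on a subinterval of length at least $\mu/C$ there is an analytic map $f$ with $f(t)\in S_{\lambda,t}$, whose components are algebraic of degree at most $C$.

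We may also arrange that every component $f_k$ satisfies $f_k\prec\sup|f_k|$ on this subinterval, with a constant depending only on $S$ and $\mu$.
\end{lemma}

\begin{proof}
By semialgebraic choice and cell decomposition \cite{BCR}, there is a semialgebraic selection $f(\lambda,t)$. Uniformly in $\lambda$, its domain splits into boundedly many points and intervals, and on these intervals it is analytic and algebraic of bounded degree. One of them has a long intersection with $U$. For the last assertion, shrink this intersection to an interval at distance at least $\mu/C$ from the sets $Z$ of all components, and use Lemma \ref{harnack}.
\end{proof}

In the applications, $\lambda$ consists of the coefficients of some polynomial curves of bounded degree and of some tolerances. Expressions such as $h(t)q(t)-v(t)$ will be counted among the components of $f$.

\section{Polynomial curves with prescribed local behavior}\label{secmerge}

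Suppose that a polynomial curve $v$ has almost the same orbits as $q_\nu$ on the $\nu$th interval of a long row. We correct $v$ so that, locally, it differs from one of the $q_\nu$ by a gauge and a small error. This section applies to every compact $G$.

\begin{proposition}\label{merge}
Let $N\ge2$ and $J_\nu=[\nu,\nu+1]$ for $0\le\nu<N$. Let $v$ and $q_\nu$ be polynomial curves in $V$ of degree at most $D$, and put
\[
\ep=\sum_\nu\int_{J_\nu}\rho(q_\nu,v)\,dt.
\]
There is a polynomial curve $p$ in $V$ with $\deg p\le\deg v$ and the following property. For every interval $U\subseteq[1,N-1]$ of length $r$, there are $\nu$ with $U\subseteq3J_\nu$ and a gauge $\ga$ on $U$ such that
\[
\ga q_\nu-p\prec\ep.
\]
The number $r\in(0,1)$ and all constants depend only on $G$ and $D$.
\end{proposition}

It is essential that the constants depend neither on $N$ nor on the size of the polynomials.

\begin{proof}
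Put $\ep_\nu=2\int_{J_\nu}\rho(q_\nu,v)\,dt$. We shall choose rectangles
\[
\Pi_\nu=[a_\nu,a_{\nu+1}]\times[-b_\nu,b_\nu]\subseteq\C,\qquad |a_\nu-\nu|\le\tfrac14,\quad 1\le b_\nu\le2.
\]
Let $\Pi_\nu(\lambda)$ be the set of points of $\Pi_\nu$ within distance $\lambda$ of $\partial\Pi_\nu$. A superscript $+$ denotes intersection with the closed upper half-plane.

\begin{claim}\label{cl1}
The rectangles and $r$ can be chosen so that the following holds for each $\nu$.
\begin{enumerate}
\item For $a\in\{a_\nu,a_{\nu+1}\}$ there is a holomorphic $u_{\nu,a}:B(a,10r)\to G_\C$ with $u_{\nu,a}^\#=u_{\nu,a}$, $|u_{\nu,a}|\le C$ and $|u_{\nu,a}q_\nu-v|\le C\ep_\nu$.
\item There is a continuous $g_\nu:\Pi_\nu\to G_\C$ with $g_\nu^\#=g_\nu$, smooth on $\Pi_\nu^+$ with $C^2$-norm at most $C$. On $\Pi_\nu(4r)$ it satisfies $|g_\nu q_\nu-v|\le C\ep_\nu$, and on the two parts of $\Pi_\nu(4r)$ where $|\on{Im}\ze|\le r$ it equals $u_{\nu,a}$.
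\end{enumerate}
\end{claim}

We have $\rho(q_\nu,v)\le\ep_\nu$ on at least half of $J_\nu$. Lemma \ref{select} gives, on an interval of length at least $1/C$ in $J_\nu$, an algebraic $G$-valued function $h$ of bounded degree with $|hq_\nu-v|\le\ep_\nu$. Let $Z_\nu$ be the union of the sets of Lemma \ref{harnack} for the entries of $h$ and of $hq_\nu-v$.

These sets have bounded cardinality. So, for some $r_0=r_0(G,D)\le1/8$, we can choose $a_\nu$, $b_\nu$ and a point $t_\nu$ in the domain of $h$ such that the vertical lines through $t_\nu,a_\nu,a_{\nu+1}$ and the horizontal line at height $b_\nu$ keep distance $2r_0$ from $Z_\nu$.

Continue $h$ vertically from $t_\nu$ to height $b_\nu$. From there continue it to the simply connected $r_0$-neighborhood of $(\partial\Pi_\nu)^+$. The result has values in $G_\C$, and Lemma \ref{harnack} gives
\begin{equation}\label{hest}
|h|\le C,\qquad |hq_\nu-v|\le C\ep_\nu.
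\end{equation}

The continued function need not be real near $a=a_\nu$ or $a=a_{\nu+1}$. On $B(a,r_0)$ put $k=(h^\#)^{-1}h$. At real points $k=h^*h$ is positive definite, with bounded inverse. Choose $r\le r_0/40$ so small that on $B(a,20r)$ the spectrum of $k$ stays in a fixed compact subset of the right half-plane. For $0\le\theta\le1$ the power $k^{-\theta/2}$ is then holomorphic and bounded. It lies in $G_\C$, since it does so at real points.

Since $q_\nu$ and $v$ are real, \eqref{hest} holds for $h^\#$ as well, so $|(k-1)q_\nu|\le C\ep_\nu$. The function $(z^{-\theta/2}-1)/(z-1)$ is holomorphic in the right half-plane. Therefore
\[
|hk^{-\theta/2}q_\nu-v|\le C\ep_\nu.
\]
At real points $hk^{-1/2}$ is the polar factor of $h$ in $G$. Thus $u_{\nu,a}=hk^{-1/2}$ satisfies (1).

On $\Pi_\nu(6r)^+$ define $g=hk^{-\theta(\on{Im}\ze)/2}$, where the cutoff $\theta$ is $1$ on $[0,r]$ and $0$ beyond $2r$. The set $\Pi_\nu(6r)^+$ is an arch. Hence there is a smooth map $\varpi:\Pi_\nu^+\to\Pi_\nu(6r)^+$, with bounded derivatives, that is the identity on $\Pi_\nu(5r)^+$. Write $g\circ\varpi=w\exp(i\xi)$ with $w\in G$ and $\xi\in\fg$, and put
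\[
g_\nu=w\exp(i\vartheta\xi),
\]
where the cutoff $\vartheta$ is $1$ on $\Pi_\nu(4r)$ and $0$ outside $\Pi_\nu(5r)$. At each real point $\vartheta=0$ or $\xi=0$, so $g_\nu$ is real there. Extending it by $g_\nu^\#=g_\nu$ proves Claim \ref{cl1}.

\smallskip
Take cutoffs $\chi_\nu=\chi_\nu^\#$ with bounded derivatives, equal to $0$ on $\Pi_\nu(r)$ and to $1$ on $\Pi_\nu\setminus\Pi_\nu(2r)$. On $\Pi_\nu$ put
\[
\alpha=-\chi_\nu(\db g_\nu)g_\nu^{-1},\qquad \Phi=\chi_\nu g_\nu q_\nu+(1-\chi_\nu)v,
\]
and outside the rectangles put $\alpha=0$, $\Phi=v$. Then $\alpha$ is $\fg_\C$-valued, bounded and compactly supported in $|\on{Im}\ze|\le2$. In the upper half-plane it is smooth with $C^1$-norm at most $C$. Moreover $\alpha^\#=\alpha$ and $\Phi^\#=\Phi$. On $\Pi_\nu$ we compute
\begin{equation}\label{dbphi}
(\db+\alpha)\Phi=\big(\db\chi_\nu+\chi_\nu(1-\chi_\nu)(\db g_\nu)g_\nu^{-1}\big)(g_\nu q_\nu-v).
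\end{equation}
This vanishes outside $\Pi_\nu(2r)$, so it is bounded by $C\ep_\nu$.

\begin{claim}\label{cl2}
There is a continuous $Y:\C\to G_\C$ with $\db Y=Y\alpha$, $Y^\#=Y$ and $|Y|\le C$.
\end{claim}

Let $\cC f(\ze)=\pi^{-1}\int f(w)(\ze-w)^{-1}\,dA(w)$ be the Cauchy transform, so that $\db\,\cC f=f$. The operator $f\mapsto\cC(f\alpha)$ is compact on the space of continuous row vectors vanishing at infinity. Its range lies in $W^{1,p}_{\on{loc}}$ for all $p<\infty$, so the product rule applies below.

Suppose that $f=\cC(f\alpha)$. Both $f$ and $f^\#$ solve $\db f=f\alpha$, and $\alpha^T=-\alpha$. Hence $f(f^\#)^T$ is entire. It vanishes at infinity, so it is zero. On $\R$ it equals $|f|^2$, so $f=0$ on $\R$. On small discs the equation has an invertible matrix solution $S$, given by a Neumann series, and $fS^{-1}$ is holomorphic. Thus $f\equiv0$.

By the Fredholm alternative, $\db Y=Y\alpha$ has a unique solution with $Y(\infty)=1$. Uniqueness gives $Y^\#=Y$. If $\tau\in V^{\otimes k}$ is $G$-invariant, then $\alpha$ annihilates $\tau$. So $Y^{\otimes k}\tau$ is entire and equals $\tau$. Thus $Y\in G_\C$, and $Y\in G$ on $\R$.

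In the upper half-plane, $Y$ is a holomorphic section of a Hermitian bundle whose curvature is bounded by $C(|\nabla\alpha|+|\alpha|^2)$. With $y=\on{Im}\ze$, the function $\psi=\log\on{tr}(YY^*)$ therefore satisfies $\Delta\psi\ge-C$, and $\Delta\psi\ge0$ for $y>2$. Let $\beta(y)=4y-y^2$ for $y\le2$ and $\beta(y)=4$ for $y\ge2$. Then $\psi-C\beta$ is bounded and subharmonic, and it equals $\log n$ on $\R$. Hence $\psi\le\log n+4C$. This proves Claim \ref{cl2}.

\smallskip
By \eqref{dbphi}, the function $e=\cC(\db(Y\Phi))$ satisfies $|e|\le C\sum_\nu\ep_\nu=2C\ep$ on $\C$. The function
\[
p=Y\Phi-e
\]
is entire, grows at most like $|\ze|^{\deg v}$, and satisfies $p^\#=p$. So it is a real polynomial of degree at most $\deg v$.

Let $t$ be the center of $U$ and choose $\nu$ with $t\in[a_\nu,a_{\nu+1}]$. Then $U\subseteq3J_\nu$. There are two cases.

If $t$ has distance more than $3r$ from $a_\nu$ and $a_{\nu+1}$, then $\chi_\nu=1$ on $B(t,r)$. There $\ga=Yg_\nu$ is holomorphic, and $\ga q_\nu-p=e$.

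Otherwise $|t-a|\le3r$ for $a=a_\nu$ or $a=a_{\nu+1}$. By Claim \ref{cl1}, on $B(t,r)$ we have $\alpha=0$ and $|\Phi-v|\le C\ep$. So $\ga=Yu_{\nu,a}$ is holomorphic there, and $|\ga q_\nu-p|\le C\ep$.

In both cases $\ga$ is bounded on $B(t,r)$ and $G$-valued at real points. The Cauchy estimates finish the proof.
\end{proof}

\section{Gluing approximate lifts}\label{secglue}

Condition (S) allows us to join nearby points of an orbit without moving far away.

\begin{lemma}\label{chain}
Assume \textup{(S)} and let $\mathcal U$ be a neighborhood of $1$ in $G$. There is $M\in\N$ such that, whenever $x'\in Gx$, there are $k_1,\dots,k_M\in\mathcal U$ with
\[
x'=k_M\cdots k_1x,\qquad |k_l\cdots k_1x-x|\le M|x-x'|\quad(1\le l\le M).
\]
\end{lemma}

\begin{proof}
We allow actions that are not faithful, and use induction on the dimension of the group and the number of its components. By the slice theorem \cite{Bredon}, the slice representations of a slice representation are slice representations of $V$. So (S) is inherited. We may assume that $\mathcal U$ is invariant under conjugation, that $V^G=0$, and, by homogeneity, that $|x|=1$.

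Let $|x_0|=1$ and $H=G_{x_0}$, so that $H\ne G$. For $\xi$ in a complement of the Lie algebra of $H$ and $y\in N_{x_0}$, the map $(\xi,y)\mapsto e^\xi(x_0+y)$ is a bi-Lipschitz chart near $x_0$. In a small such chart, two points lie in one $G$-orbit only if their $y$-coordinates lie in one $H$-orbit. Cover the unit sphere by finitely many of these charts.

If $|x-x'|<\de_0$ with $\de_0$ small, both points lie in one chart. Write $x=e^\xi(x_0+y)$ and $x'=e^{\xi'}(x_0+y')$. Then $|\xi-\xi'|+|y-y'|\le C|x-x'|$. Take the chain from $y$ to $y'$ given by induction, conjugate it by $e^\xi$, and append $e^{\xi'}e^{-\xi}\in\mathcal U$.

If $|x-x'|\ge\de_0$, use that the orbit is connected. We have $x'=gx$ with $g$ in the identity component, and $g$ is a product of boundedly many elements of $\mathcal U$. All intermediate distances are at most $2$.
\end{proof}

In the next lemma the new error is governed by $\eta$, which may be much smaller than $\ep$. This prevents errors from accumulating.

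\begin{lemma}\label{glue}
Assume \textup{(S)}. Let $p,q$ be polynomial curves of degree at most $D$, and let $\ga_1,\ga_2$ be gauges on an interval $U$ of length at most $1$. Suppose that
\[
\ga_1p-\ga_2q\prec\ep,\qquad \int_U\rho(p,q)\,dt\le\eta.
\]
Then $U$ splits into consecutive intervals $U_-,U_0,U_+$ of length at least $1/C$, and there are a gauge $\ga$ on $U_-\cup U_0$ and a smooth $w:U\to V$, such that:
\begin{enumerate}
\item $\ga=\ga_1$ near the left end of $U$, $w=\ga p$ on $U_-$, and $w=\ga_2q$ on $U_+$.
\item $w-\ga p\prec\eta$ on $U_-\cup U_0$, and $w-\ga_2q\prec\eta$ on $U_0\cup U_+$.
\item $w-\ga_1p\prec\ep$ on $U$.
\end{enumerate}
The constants depend only on $G$, $D$, $|U|$ and the constants in the hypotheses.
\end{lemma}

\begin{proof}
Fix $\kappa>0$ such that every $g\in G$ with $|g-1|\le2\kappa$ has its principal logarithm in $\fg$, of norm at most $1$. Put $k=\ga_2^{-1}\ga_1$, so that $kp-q\prec\ep$. In the middle third of $U$ choose an interval $U_1$ of length $1/C$ on which $|k-k_*|\le\kappa$ for a constant $k_*\in G$.

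On half of $U_1$ we have $\rho(p,q)\le C\eta$. For such $t$, apply Lemma \ref{chain} to $x=k(t)p(t)$ and a point $x'\in Gx$ nearest to $q(t)$. Since $|x-x'|\le C\ep$, we get $h_0,\dots,h_M\in G$, with $h_0=k(t)$, such that
\begin{gather*}
|h_0-k_*|\le\kappa,\qquad |h_l-h_{l-1}|\le\kappa,\\
|h_lp(t)-q(t)|\le C\ep,\qquad |h_Mp(t)-q(t)|\le C\eta.
\end{gather*}
The displayed conditions are semialgebraic. By Lemma \ref{select}, on an interval $U_2\subseteq U_1$ of length at least $1/C$ they are satisfied by gauges $h_l$ with
\[
h_lp-q\prec\ep,\qquad h_Mp-q\prec\eta.
\]
Put $h_{-1}=k$ and $\xi_l=\log(h_lh_{l-1}^{-1})$ for $0\le l\le M$. Then $\xi_l\in\fg$, $|\xi_l|\le1$ and $\xi_l\prec1$.

Divide $U_2$ into $M+2$ equal parts and let $U_0$ be the last one. Define a gauge $h$ on $U_-\cup U_0$ as follows. To the left of $U_2$ let $h=k$. On the first $M+1$ parts, pass successively from $h_{l-1}$ to $h_l$ by $h=e^{\theta\xi_l}h_{l-1}$, where $\theta\prec1$ is a cutoff. On $U_0$ let $h=h_M$.

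The function $\varphi(\theta,z)=(e^{\theta z}-1)/(e^z-1)$ is analytic for $|z|<2\pi$, and
\[
e^{\theta\xi_l}h_{l-1}p-h_{l-1}p=\varphi(\theta,\xi_l)(h_lp-h_{l-1}p)\prec\ep.
\]
So $hp-q\prec\ep$ throughout. Put $\ga=\ga_2h$. On $U_0$ put $w=(1-\theta)\ga p+\theta\ga_2q$ with one more cutoff, and define $w$ on $U_\pm$ by (1). Then (2) and (3) follow.
\end{proof}

\section{The lifting criterion}\label{seccrit}

We combine the last two sections over a sequence of scales $R_0>R_1>\cdots$ for which the ratios $L_j=R_j/R_{j+1}$ are integers. Let $\cD_j$ be the set of intervals $[kR_j,(k+1)R_j]$, $k\in\Z$.

\begin{proposition}\label{iterate}
Assume \textup{(S)}. There is a nondecreasing function $A:\N\to[2,\infty)$ with the following property. Let $c:\R\to V/G$ be continuous, let $\de_j>0$, and let $0=D_0\le D_1\le\cdots$ be integers. Put $A_j=A(D_{j+1})$ and $\eta_j=A_jL_j\de_j$. Suppose that for all $j$:
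\begin{enumerate}
\item[(a)] $L_j\ge A_j$ and $\eta_{j+1}\le\de_j$.
\item[(b)] For each $I\in\cD_j$ there is a polynomial curve $v_I$ of degree at most $D_j$ with $\int_{5I}\rho(v_I,c)\,dt\le\de_jR_j$, and $v_I=0$ if $j=0$.
\end{enumerate}
Then for each $k\ge1$ there are smooth curves $w_0=0,w_1,\dots,w_k:\R\to V$ with
\begin{align}
|(w_{j+1}-w_j)^{(l)}|&\le A_j\eta_j\,(A_j/R_{j+1})^l\,l!^2&&(j<k,\ l\in\N),\label{incr}\\
\int_I\rho(w_k,c)\,dt&\le A_k\eta_kR_k&&(I\in\cD_k).\label{close}
\end{align}
\end{proposition}

\begin{proof}
When comparing the levels $j$ and $j+1$, all relations $\prec$ refer to the variable $t/R_{j+1}$. Their constants will depend only on $G$ and $D_{j+1}$, and not on $A$. We take $A(D)$ large compared with the finitely many constants that occur for the degree $D$.

\begin{claim}\label{cl3}
For $j\le k$ and $I\in\cD_j$ there are polynomial curves $p_I$ of degree at most $D_j$ such that
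\begin{equation}\label{pI}
\int_{3I}\rho(p_I,c)\,dt\le\eta_jR_j.
\end{equation}
If $j<k$, then for every interval $U\subseteq3I$ of length $rR_{j+1}$, where $r=r(G,D_{j+1})$, there are $J\in\cD_{j+1}$ with $U\subseteq3J$ and a gauge $\ga'$ on $U$ with $\ga'p_J-p_I\prec\eta_j$.
\end{claim}

For $j=k$ take $p_I=v_I$. Suppose that level $j+1$ is done, and let $I\in\cD_j$. Apply Proposition \ref{merge}, in the variable $t/R_{j+1}$, to $v_I$ and the $5L_j$ polynomials $p_J$ with $J\subseteq5I$. By (a), (b) and \eqref{pI},
\[
\ep\le L_j\de_j+5L_j\eta_{j+1}\le6L_j\de_j.
\]
We obtain $p_I$, of degree at most $\deg v_I\le D_j$, with the second property. On $3I$ it follows that
\[
\rho(p_I,c)\le CL_j\de_j+\sum_{J\subseteq5I}\mathbf 1_{3J}\,\rho(p_J,c).
\]
The integral of the right side over $3I$ is at most $(3CL_j+5)\de_jR_j\le\eta_jR_j$. This proves Claim \ref{cl3}.

\begin{claim}\label{cl4}
There are smooth $w_0=0,\dots,w_k$ satisfying \eqref{incr} and the following, with $K_j=K(G,D_j)\ge2$. In the variable $t/R_{j+1}$, every interval of length $1$ is contained in $3I$ for some $I\in\cD_j$ and carries a $G$-valued function $\ga$ with
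\begin{equation}\label{state}
|\ga^{(l)}|\le l!^2,\qquad |(w_j-\ga p_I)^{(l)}|\le K_j\eta_j\,l!^2\qquad(l\in\N).
\end{equation}
\end{claim}

For $j=0$ the $p_I$ are constant. By (b) and \eqref{pI} we have $|p_I|\le2\eta_0$, so $\ga=1$ will do.

Suppose that $w_j$ is given, and work in the variable $t/R_{j+1}$. Cover $\R$ by the intervals $U_\nu=[2\nu r/3,2\nu r/3+r]$, $\nu\in\Z$. Consecutive ones overlap in length $r/3$, and all others are disjoint. By \eqref{state} and Claim \ref{cl3}, there are $J_\nu\in\cD_{j+1}$ with $U_\nu\subseteq3J_\nu$ and gauges $\ga_\nu=\ga\ga'$ on $U_\nu$ such that
\[
w_j-\ga_\nu p_{J_\nu}\prec K_j\eta_j.
\]
By \eqref{pI}, the integral of $\rho(p_{J_\nu},p_{J_{\nu+1}})$ over $U_\nu\cap U_{\nu+1}$ is at most $2\eta_{j+1}$.

Apply Lemma \ref{glue} on each overlap, with $\ep=K_j\eta_j$ and $\eta=2\eta_{j+1}$. Let $w_{j+1}$ be the resulting curve on the overlaps, and $\ga_\nu p_{J_\nu}$ on the rest of $U_\nu$. It is smooth, and $w_{j+1}-w_j\prec K_j\eta_j$. This gives \eqref{incr}.

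By parts (1) and (2) of Lemma \ref{glue}, every interval of length $1/C$ lies in some $U_\nu$ and carries a gauge $\tilde\ga$ with
\[
w_{j+1}-\tilde\ga p_{J_\nu}\prec\eta_{j+1}.
\]
Let $K_{j+1}$ be a constant for this relation and for $\tilde\ga\prec1$. It depends only on $G$ and $D_{j+1}$, because the factor $K_j$ was absorbed in $\ep$ and the bound for $\ga$ in \eqref{state} is absolute.

Passing to the variable $t/R_{j+2}$ divides $l$th derivatives by $L_{j+1}^l$. Since $L_{j+1}\ge A(D_{j+1})\ge\max\{C,K_{j+1}^2\}$, we obtain \eqref{state} for $j+1$. This proves Claim \ref{cl4}.

\smallskip
Finally, \eqref{close} follows from \eqref{state} and \eqref{pI} for $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $c$ has a $C^s$-lift, its Taylor polynomials show that (P$_s$) holds. We prove the converse.

\emph{Reduction to local lifts.} Let $v_1,v_2$ be lifts of class $C^s$ or $C^\infty$ on overlapping intervals, with $v_1$ on the left. Choose $t_0$ in the overlap with minimal isotropy group $H$. Near $t_0$ the orbit type is constant. The points of this type form a smooth fiber bundle with fiber $G/H$ over their orbit space \cite{Bredon}. So near $t_0$ we have $v_2=gv_1$ for a $G$-valued function $g$ of the same class.

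Let $\psi$ be smooth, constant equal to $t_0$ to the left of $t_0$, and equal to the identity slightly to the right of $t_0$. Then $g(t_0)^{-1}g(\psi(t))v_1(t)$ joins $v_1$ to $g(t_0)^{-1}v_2$. Proceeding in this way in both directions, we obtain a global lift from local ones.

Now multiply $c$ by a nonnegative smooth cutoff, and multiply the approximating polynomials by Taylor polynomials of the cutoff. This preserves (P$_s$). So we may assume that $c$ is defined on $\R$, has compact support, and satisfies (P$_s$) uniformly for intervals of length at most $5$.

\emph{Finite $s$.} Take $R_j=L^{-j}$, $\de_j=CR_j^s$, and $D_j=D$ for $j\ge1$. Condition (b) holds if $C$ is large. Since $s>1$, we can choose the integer $L\ge A(D)$ with $A(D)L^{1-s}\le1$, and then (a) holds. Now \eqref{incr} reads
\[
|(w_{j+1}-w_j)^{(l)}|\le C_lL^{-j(s-l)}.
\]
As $s\notin\N$, the curves $w_k$ are bounded in $C^s$ uniformly in $k$. A subsequence converges locally uniformly to a $C^s$-curve, which is a lift by \eqref{close}.

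\emph{The case $C^\infty$.} For each $N$ there is $D(N)$, nondecreasing in $N$, such that all sufficiently short intervals $I$ admit a polynomial $v_I$ of degree at most $D(N)$ with $\int_{5I}\rho(v_I,c)\,dt\le|I|^{N+1}$.

Let $1/R_0$ be a large integer and $R_{j+1}=R_j^2$, so that $L_j=1/R_j$. Choose a nondecreasing sequence $N_j\ge4$ tending to infinity so slowly that the last estimate holds on $\cD_j$ with $N=N_j$, and $A(D(N_{j+1}))\le1/R_j$. For $j\ge1$ put $D_j=D(N_j)$ and $\de_j=R_j^{N_j}$. Take $\de_0\ge1$ large enough for (b). Then
\[
\eta_{j+1}\le R_{j+1}^{N_{j+1}-2}=R_j^{2N_{j+1}-4}\le\de_j,
\]
so (a) holds. For $j\ge1$, \eqref{incr} gives
\[
|(w_{j+1}-w_j)^{(l)}|\le l!^2\,R_j^{N_j-3-3l},
\]
which is summable in $j$ for every $l$. So the $w_k$ are bounded in every $C^l$. A subsequence converges to a smooth curve, which is a lift by \eqref{close}.
\end{proof}

\section{Coregular representations}\label{seccoreg}

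In this section $V$ is coregular. We verify (S) and (P$_s$).

\subsection{The complex quotient}
The map $\si:\C^n\to\C^m$ is the categorical quotient by $G_\C$. We need three standard facts; see \cite{KN}, \cite{Luna} and \cite[\S5]{Schwarz}.
\begin{enumerate}
\item[(Q1)] Every $y\in\C^m$ has a preimage $u$ with $|u|\le C\max_k|y_k|^{1/d_k}$. Indeed, the vectors of minimal length in closed orbits form a closed cone that meets every fiber and meets $\si^{-1}(0)$ only in $0$.
\item[(Q2)] (Luna's slice theorem.) Let $x\in V$, $H=G_x$ and $N=N_x$. Then $N$ is coregular for $H$, with basic invariants $\tau$, say. We have $\si(x+y)=\Psi(\tau(y))$ for a polynomial map $\Psi$ that is biholomorphic on a ball $B$ about $0$. For small $B$, the map $[g,y]\mapsto g(x+y)$ is a biholomorphism
\[
G_\C\times_{H_\C}\tau^{-1}(B)\to\si^{-1}(\Psi(B)).
\]
\item[(Q3)] There is a nonempty Zariski open $\Omega\subseteq\C^m$ over which $\si$ is locally $G_\C$-isomorphic to a product with fiber $G_\C/H_\C$. Here $H$ is a principal isotropy group of $V$, which acts trivially on its slice.
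\end{enumerate}
In (Q2) all $\tau_k$ have degree at most $d$. A generator of higher degree could not occur in $\Psi$, which is locally invertible.

\begin{lemma}\label{holder}
Let $x\in V$ with $|x|\le1$, and let $y$ range over a bounded subset of $\C^m$. Then $y=\si(u)$ for some $u\in\C^n$ with $|u-x|\le C|y-\si(x)|^{1/d}$.
\end{lemma}

\begin{proof}
We prove this for any upper bound $d$ of the degrees, by the same induction on the group as in Lemma \ref{chain}. The choice of basic invariants does not matter, so we may split off $V^G$ and assume $V^G=0$. Put $\de=|y-\si(x)|^{1/d}$ and let $\de_0>0$ be small.

If $\de\ge\de_0|x|$, then $|y_k|\le C\de^{d_k}$, and (Q1) applies.

Otherwise replace $x$ by $x/|x|$ and $y$ by $|x|^{-1}\star y$. This replaces $\de$ by at most $\de/|x|$, so we may assume $|x|=1$ and $\de<\de_0$. After applying an element of $G$, we have $x=x_0+x'$, where $x_0$ is one of finitely many unit vectors and $x'\in N_{x_0}$ is small. By (Q2), $y=\Psi(z)$ with $|z-\tau(x')|\le C\de^d$. By induction $z=\tau(u')$ with $|u'-x'|\le C\de$. Take $u=x_0+u'$.
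\end{proof}

From now on, through Proposition \ref{approx}, $G$ is connected.

\begin{lemma}\label{sections}
There is an algebraic set $\Sigma\subseteq\C^m$ of codimension at least $2$ such that $\si$ has a local holomorphic section near every point outside $\Sigma$.
\end{lemma}

\begin{proof}
The points of $\C^n$ where $\si$ is a submersion have a Zariski open image. Let $\Sigma$ be its complement. We show that $\Sigma$ contains no hypersurface $\{f=0\}$, where $f$ is irreducible.

Since $G$ is connected, each irreducible factor $\varphi$ of $f\circ\si$ transforms by a character of $G$. This character has modulus $1$, so $\varphi\varphi^\#$ is invariant. The invariant $f\circ\si$ is prime in the algebra of invariants and divides a product of such $\varphi\varphi^\#$. Hence it divides one of them. If $\varphi$ and $\varphi^\#$ are not proportional, it follows that $f\circ\si$ is squarefree. If they are proportional, the character is real and therefore trivial. Then $\varphi$ is invariant and $f\circ\si$ divides $\varphi$, so it is again squarefree.

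As $\si$ is onto, some component $X$ of $\{f\circ\si=0\}$ dominates $\{f=0\}$. At a general point of $X$, the restriction $\si|_X$ is a submersion onto $\{f=0\}$, and $d(f\circ\si)\ne0$. So $\si$ is a submersion there.
\end{proof}

\begin{lemma}\label{sliceconn}
The representation satisfies \textup{(S)}.
\end{lemma}

\begin{proof}
Use the notation of (Q2). Let $\varphi$ be a polynomial on $N$ invariant under the identity component $H^0$, and write
\[
\prod_{h\in H/H^0}(X-\varphi(hy))=F(\tau(y),X).
\]
By Lemma \ref{sections} and (Q2), $\tau$ has local holomorphic sections on $B'=B\setminus\Psi^{-1}(\Sigma)$. So $F$ splits into holomorphic linear factors near every point of $B'$. As $B'$ is the complement of an analytic set of codimension at least $2$ in a ball, it is simply connected. Hence $F$ splits on $B'$, and by extension on $B$.

Near $0$, the polynomial $\varphi$ must coincide with one of the roots composed with $\tau$. So $\varphi$ is $H$-invariant. Since invariants separate the orbits of a compact group, $H$ and $H^0$ have the same orbits.
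\end{proof}

\begin{lemma}\label{hollift}
Let $y:\C\to\C^m\setminus\Sigma$ be a polynomial map whose image meets $\Omega$. On every bounded square there is a holomorphic $u$ with $\si\circ u=y$.
\end{lemma}

\begin{proof}
We use Grauert's theorem \cite{Grauert} in the following form: a holomorphic fiber bundle with a complex Lie structure group over a convex domain in $\C$ is trivial.

Let $u_1,u_2$ be holomorphic lifts on convex domains $W_1,W_2$. Assume that $W_1\cup W_2$ is convex and $y(W_1\cap W_2)\subseteq\Omega$. By (Q3), the set $\{(\ze,g):gu_1(\ze)=u_2(\ze)\}$ is such a bundle over $W_1\cap W_2$, with fiber $H_\C$. So $u_2=gu_1$ for a holomorphic $G_\C$-valued $g$. The principal bundle on $W_1\cup W_2$ with transition function $g$ is trivial too, so $g=g_2^{-1}g_1$ with $g_k$ holomorphic on $W_k$. Then $g_1u_1$ and $g_2u_2$ form a lift on $W_1\cup W_2$.

Local lifts exist by Lemma \ref{sections}, and only finitely many points are mapped outside $\Omega$. Choose a fine rectangular grid whose lines avoid these points, and enlarge its cells slightly. Glue first along each row, and then glue the rows.
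\end{proof}

The next lemma is a form of the Iwasawa decomposition for loop groups.

\begin{lemma}\label{iwasawa}
Let $\ga$ be a bounded measurable $G_\C$-valued function on the unit circle. There is a bounded holomorphic $G_\C$-valued function $Q$ on the unit disc with $Q\ga^{-1}\in G$ almost everywhere on the circle.
\end{lemma}

\begin{proof}
Both $\ga^*\ga$ and its inverse are bounded. By the Wiener--Masani theorem \cite{WM}, $\ga^*\ga=Q^*Q$ with $Q$ and $Q^{-1}$ bounded and holomorphic. Then $k=Q\ga^{-1}$ is unitary on the circle, and so is $QQ^T=kk^T$. By the maximum principle for $QQ^T$ and its inverse, $QQ^T$ is unitary in the disc, hence constant. A symmetric unitary matrix has the form $WW^T$ with $W$ unitary. After replacing $Q$ by $W^{-1}Q$ we have $kk^T=1$, so $k$ is real orthogonal.

For every $G$-invariant real tensor $\tau$, the function $Q\tau$ has the real boundary values $k\tau$, so it is constant. After multiplying $Q$ by the inverse of a typical value of $k$, it fixes all these tensors. Then $Q\in G_\C$ and $k\in G$.
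\end{proof}

\begin{proposition}\label{approx}
Let $c:\R\to V/G$ be continuous with $\rho(0,c)\le1$, and let $0<\ep\le1$. Let $T:\R\to\R^m$ be a polynomial of degree less than $E$ such that
\[
|T(t)-\si(c(t))|\le\ep^d(1+|t|)^E\qquad(t\in\R).
\]
Then there is a polynomial curve $p$ in $V$ of degree at most $E$ with $\int_{-1}^1\rho(p,c)\,dt\le C\ep$, where $C=C(G,E)$.
\end{proposition}

\begin{proof}
The variable $w=(\ze-i)/(\ze+i)$ identifies the upper half-plane with the unit disc. For $\kappa\in\C^m$, the map
\[
y=(\ze+i)^{-E}\star T(\ze)+\kappa
\]
is a polynomial in $w$. By a dimension count, for almost all $\kappa$ it avoids $\Sigma$ and maps the unit circle into $\Omega$. Fix such a $\kappa$ with $|\kappa|\le\ep^d$. Let $u$ be a holomorphic lift of $y$ near the closed disc, from Lemma \ref{hollift}.

For $t\in\R$ consider the set $O_t=(t+i)^{-E}c(t)\subseteq\C^n$, and put $O_\infty=\{0\}$. These sets depend continuously on the point of the circle, and $|y-\si(O_t)|\le C\ep^d$. By Lemma \ref{holder} and homogeneity, the fiber over $y$ contains a point within $C\ep$ of $O_t$. This fiber is a single $G_\C$-orbit, by (Q3). By continuity and compactness, there is a piecewise constant $G_\C$-valued $\ga$ on the circle with $\on{dist}(\ga u,O_t)\le2C\ep$.

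Take $Q$ from Lemma \ref{iwasawa}. As $O_t$ is $G$-invariant, the bounded holomorphic function $F=Qu$ satisfies
\begin{equation}\label{Fclose}
\on{dist}(F,O_t)\le2C\ep\qquad\text{almost everywhere on the circle}.
\end{equation}
Every $x\in O_t$ satisfies $x=w^E\bar x$. Hence $|F-w^E\bar F|\le4C\ep$.

The Fourier frequencies of $F$ are nonnegative, and those of $w^E\bar F$ are at most $E$. Let $F_0$ be the part of $F$ with frequencies in $[0,E]$, and put $F_1=(F_0+w^E\bar F_0)/2$. Then $\|F-F_1\|_{L^2}\le C'\ep$. Moreover, $F_1$ is a polynomial in $w$ of degree at most $E$ with $F_1=w^E\bar F_1$ on the circle. So $p(\ze)=(\ze+i)^EF_1(w)$ is a real polynomial of degree at most $E$. The estimate follows from \eqref{Fclose}.
\end{proof}

\begin{lemma}\label{scaling}
For any compact $G$, assertion \textup{(A)} of Theorem \ref{main} implies \textup{(C)}.
\end{lemma}

\begin{proof}
Let $T:\R\to\si(V)$ be a polynomial of degree at most $E$. Put $t_k=2^{-k}$. Choose cutoffs $\chi_k$ with disjoint supports, equal to $1$ for $|t-t_k|\le2^{-k-3}$, and with $|\chi_k^{(l)}|\le C_l2^{kl}$. Put $\de_k=2^{-k^3}$ and $\ep_k=2^{-k^2}\de_k^E$, and let
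\[
c(t)=\sum_k(\ep_k\chi_k(t))\star T\big((t-t_k)/\de_k\big).
\]
The polynomials $\de_k^E\star T(t/\de_k)$ have bounded coefficients. So $c$ is a smooth curve in $\si(V)$.

Let $v$ be a smooth lift of $c$. The curves $v_k(t)=v(t_k+\de_kt)/\ep_k$ lift $T$ on intervals that exhaust $\R$, so they are locally bounded. Their derivatives of order $E+1$ are $O(2^{k^2}\de_k)$ and tend to $0$. A subsequence converges to a polynomial lift of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(A)--(C)}]
If the orbits are connected, we may replace $G$ by its identity component. Then (S) holds by Lemma \ref{sliceconn}.

Let $\si\circ c$ be $C^{ds}$. We check (P$_s$). This is a local matter, so after multiplying $c$ by a cutoff and a constant we may assume that it is defined on $\R$, compactly supported, and bounded by $1$. Let $E=\lceil ds\rceil$, and let $T$ be the Taylor polynomial of $\si\circ c$ of degree $E-1$ at $t_0$. Then
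\[
|(T-\si\circ c)(t_0+\ell t)|\le(C\ell^s)^d(1+|t|)^E\qquad(t\in\R).
\]
For small $\ell$, Proposition \ref{approx} gives (P$_s$) on $[t_0-\ell,t_0+\ell]$. For longer intervals the polynomial $0$ suffices.

Now (A) and (B) follow from Theorem \ref{crit}, and (C) from Lemma \ref{scaling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrices}]
For (1), let $\on{SO}(n)$ act on real symmetric matrices by conjugation. The coefficients of the characteristic polynomial are independent basic invariants, and $\si(V)$ is the set of hyperbolic polynomials.

For (2), let $\on{U}(n)$ act on complex $n\times n$ matrices, and $\on{SO}(n+1)$ on real $(n+1)\times n$ matrices, by left multiplication. By classical invariant theory, the independent real entries of $M^*M$ are basic invariants, and $\si(V)$ is the positive semidefinite cone. In (1) and (2) we apply Theorem \ref{main}(A).

For (3), let $\on{U}(n)$ act on all complex $n\times n$ matrices by conjugation. Every isotropy group is the unitary group of a $*$-algebra, hence connected, so (S) holds. The lifts of the curve of orbits of $\on{diag}\lambda(t)$ are exactly the curves of normal matrices with spectrum $\lambda$. Apply Theorem \ref{crit}.
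\end{proof}

\section{Sharpness of the results}\label{secopt}

We complete the proof of Theorem \ref{main}. Fix an interior point $y_0$ of $\si(V)$. One exists because the $\si_k$ are algebraically independent.

\begin{proposition}
If $V$ is coregular and some orbit is disconnected, then \textup{(A)} and \textup{(C)} fail.
\end{proposition}

\begin{proof}
By Lemma \ref{scaling} it suffices to disprove (C). There is a $G^0$-invariant polynomial $\varphi$ that is not $G$-invariant. Write
\[
\prod_{g\in G/G^0}(X-\varphi(gx))=F(\si(x),X).
\]
Let $F_0$ be a monic irreducible factor of $F$ with $F_0(\si,\varphi)=0$. Its degree in $X$ exceeds $1$, so its roots have nontrivial monodromy. The fundamental group of the complement of its discriminant hypersurface is generated by meridians. Hence the monodromy around some component $\Delta$ is nontrivial. So $F$ does not split into holomorphic linear factors along any arc that crosses $\Delta$ transversally at a smooth point of the hypersurface.

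For $a,b\in\C^m$ let
\[
y_{a,b}(\ze)=y_0+\frac{a+b\ze}{1+\ze^2}.
\]
The pairs $(a,b)$ for which $y_{a,b}$ has such a crossing at some $\ze\ne\pm i$ form a constructible set. It has interior points, since the value and the derivative at $\ze=0$ can be prescribed and transversal crossings persist. So it contains a nonempty Zariski open set, and hence arbitrarily small real pairs.

For such a pair, $T(t)=(1+t^2)\star y_{a,b}(t)$ is a polynomial curve in $\si(V)$. If $p$ were a polynomial lift, then $p(\ze)/(1+\ze^2)$ would lift $y_{a,b}$ holomorphically off $\pm i$. Then $F$ would split along $y_{a,b}$, a contradiction.
\end{proof}

\begin{example}[The order $ds$ cannot be lowered]
Let $0<q<ds$, and choose $s'<s$ with $ds'>q$. Assume $d_m=d$, let $e_m$ be the last unit vector of $\R^m$, and take $\kappa>0$ with $y_0+[-\kappa,\kappa]e_m\subseteq\si(V)$. With $t_k,\chi_k$ as in Lemma \ref{scaling}, and with $\de_k=2^{-k^2}$ and $\ep_k=\de_k^{s'}$, put
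\[
c(t)=\sum_k(\ep_k\chi_k(t))\star\Big(y_0+\kappa\sin\Big(\frac{t-t_k}{\de_k}\Big)e_m\Big).
\]
The oscillating term has amplitude $\kappa\de_k^{ds'}$ and frequency $1/\de_k$. So $c$ is a $C^q$-curve in $\si(V)$.

Suppose that $v$ is a $C^s$-lift. The curves $v(t_k+\de_kt)/\ep_k$ are locally bounded, and their H\"older seminorms of order $s$ are $O(\de_k^{s-s'})$. A subsequence converges to a polynomial $p$ with $\si(p(t))=y_0+\kappa\sin(t)e_m$. This is impossible.
\end{example}

\begin{example}[There is no analogue for arbitrarily many parameters]
For $\on{SO}(2)$ acting on $\R^2$, the map $\R^3\ni x\mapsto|x|^2\in\si(V)$ has no lift that is differentiable at $0$. The derivative of such a lift would be a linear isometry $\R^3\to\R^2$.
\end{example}

Theorem \ref{crit} reduces the lifting problem for every representation with (S) to polynomial approximation. We have carried out the approximation only in the coregular case.

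\begin{question}
Does \textup{(S)} alone imply that all smooth curves in the orbit space lift smoothly? In particular, is this true for tuples of Hermitian matrices under simultaneous unitary conjugation?
\end{question}

\end{document}
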